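\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title[A short proof of Sumner's conjecture for large tournaments]{A short proof of Sumner's universal tournament conjecture for large tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sumner conjectured that every directed tree on $n$ vertices can be found in every tournament on $2n-2$ vertices. K\"uhn, Mycroft and Osthus proved this for large $n$, using the regularity lemma and their earlier approximate version of the conjecture. We give a short proof of their theorem which needs neither. Its main step, derived from the minimax theorem, is that enlarging a tree costs at most two tournament vertices for each new tree vertex, up to a total error of $o(n)$.
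\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

Orienting the edges of a complete graph gives a \emph{tournament}, and orienting the edges of a tree gives a \emph{directed tree}. How large must a tournament be before it is certain to contain all directed trees on $n\ge 2$ vertices? In 1971 Sumner conjectured that the answer is $2n-2$. K\"uhn, Mycroft and Osthus~\cite{KMO2} confirmed this for large $n$, and the purpose of this paper is to give a short proof of their result.

\begin{theo}\label{main}
For all sufficiently large $n$, every directed tree on $n$ vertices is contained in every tournament on $2n-2$ vertices.
\end{theo}

One vertex fewer is not enough: all outdegrees in a regular tournament on $2n-3$ vertices equal $n-2$, so it has no room for a star with $n-1$ edges directed away from the centre.

The proof in~\cite{KMO2} is the only earlier one that we know of. It builds on an approximate version of the conjecture by the same authors~\cite{KMO1}. Together the two papers use the regularity lemma, a decomposition into robust outexpanders, a randomised embedding algorithm and a detailed analysis of near-extremal configurations.

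For general $n$ the conjecture remains open, as far as we know. H\"aggkvist and Thomason~\cite{HT} gave the first linear bound. Havet and Thomass\'e~\cite{HTmedian} brought median orders to the problem, and this method led to the bounds $3n-3$ of El Sahili~\cite{ES}, about $21n/8$ of Dross and Havet~\cite{DH}, and about $18n/7$ of Ai and Lian~\cite{AL}. Bounds in terms of the number of leaves can be found in~\cite{BM,DH,HT}.

For a directed tree $T$, let $f(T)$ be the least $N$ such that all tournaments on $N$ vertices contain $T$. Our main tool compares $f(T)$ with the corresponding number for any subtree.

\begin{theo}\label{extension}
Let $\alpha>0$ and let $n$ be sufficiently large in terms of $\alpha$. If $T$ is a directed tree on $n$ vertices and $S$ is a subtree of $T$, then
$$f(T)\le f(S)+2(n-|S|)+\alpha n.$$
\end{theo}

When $S$ is a single vertex, this is the approximate version of Sumner's conjecture from~\cite{KMO1}. The freedom to choose $S$ is what leads to the exact bound. We quote just one result about tournaments, which concerns paths and has a short inductive proof (see also~\cite{HTpaths}).

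\begin{theo}[Thomason~\cite{T}]\label{paths}
Every tournament on $m+1$ vertices contains every orientation of the path on $m$ vertices.
\end{theo}

Apart from this we use only the minimax theorem and Hoeffding's inequality.

\subsection{Outline of the proof}

Section~\ref{sec:tools} collects some elementary tools. In Section~\ref{sec:extension} we prove Theorem~\ref{extension}. The key observation is that every tournament has a set $Y$ of at most about $2s$ vertices such that \emph{every} vertex outside $Y$ has at least $s$ outneighbours in $Y$. If we set $Y$ aside and embed a subtree anywhere in the rest of the tournament, then we can attach small trees with about $s$ vertices in total to it by edges directed into $Y$. A bounded number of such steps, some with the directions reversed, lead from $S$ to $T$.

By Theorem~\ref{extension}, a tree $T$ satisfies Theorem~\ref{main} as soon as it has one subtree $S$ for which $f(S)$ falls short of $2|S|$ by a constant proportion of $n$. A long path is such a subtree, by Theorem~\ref{paths}. Two lemmas deal with the trees that have no long path.
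\begin{itemize}
\item Lemma~\ref{saving} gives a second kind of suitable subtree: one which is far from being a star and consists of a small core with trees attached by edges directed away from the core.
\item Lemma~\ref{exact} embeds $T$ directly, along a median order, if $T$ has a vertex $h$ of large outdegree and only small components remain after deleting the vertices from which $h$ can be reached. The extremal stars are covered here.
\end{itemize}
In Section~\ref{sec:main} we check that, up to reversing all edges, one of these always applies.

Several ideas come from earlier work. Fan, Lu and Chen~\cite{FLC}, in their work on Burr's conjecture, add one leaf at a time by setting aside an absorbing set. They obtain this set by randomly rounding a fixed point, at a logarithmic cost for each leaf. Lemma~\ref{reserve} serves the same purpose for many vertices at once, with the optimal constant~$2$. The weighting behind it is a version, with bounded weights, of the optimal strategy in the tournament game~\cite{FR,LLL}; that strategy was applied to domination in~\cite{ABKKW}. Core trees go back to~\cite{HT} and are central in~\cite{KMO1,KMO2}. From~\cite{KMO2} we also take the ideas of treating almost-regular tournaments separately, of saving room by embedding part of the tree outside a given outneighbourhood, and of embedding a branching first in the extremal case. The median order arguments of Lemma~\ref{median} are those of~\cite{HTmedian}.

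\section{Definitions and basic tools}\label{sec:tools}

\subsection{Notation}

For a digraph $G$, we denote the number of vertices by $|G|$, the outneighbourhood and inneighbourhood of a vertex $v$ by $N^+(v)$ and $N^-(v)$, and their sizes by $d^+(v)$ and $d^-(v)$. The smallest of all in- and outdegrees is $\delta^0(G)$. Subtrees are non-empty, and a path may be oriented in any way unless we call it directed. An \emph{inbranching} is a rooted directed tree whose edges all point towards the root. Given an embedding of part of a tree, we call the vertices in its image \emph{occupied}.

Let $K$ be a subtree, possibly a single vertex, of a directed tree $T$. Each component of $T-K$ is joined to $K$ by exactly one edge. It is an \emph{outcomponent} of $K$ if this edge points away from $K$, and an \emph{incomponent} otherwise. The \emph{excess} of $T$ is $\ex(T):=f(T)-|T|$. Reversing all edges of $T$ does not change $f(T)$, and this is what we mean by `symmetry'. We write $1/n\ll\alpha$ to say that $\alpha>0$ and $n$ is sufficiently large in terms of $\alpha$.

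\subsection{The core tree}

Adding a bounded number of paths to a subtree makes all remaining components small.

\begin{prop}\label{core}
Let $S$ be a subtree of a directed tree $T$ on $n$ vertices, and let $\eps>0$. Then there are subtrees $S=K_0\subseteq K_1\subseteq\dots\subseteq K_r$ of $T$, with $r\le1/\eps$, such that each $K_i-K_{i-1}$ is a path and each component of $T-K_r$ has at most $\eps n$ vertices.
\end{prop}

\begin{proof}
For a vertex $x\notin S$, let $T_x$ be the set of vertices whose path to $S$ contains $x$. Call $x$ \emph{heavy} if $|T_x|>\eps n$. Let $x_1,\dots,x_r$ be those heavy vertices $x$ for which $T_x$ contains no other heavy vertex. The sets $T_{x_i}$ are disjoint, so $r\le1/\eps$. Form $K_i$ from $K_{i-1}$ by adding the path from $x_i$ to $K_{i-1}$. If $x$ is heavy then $T_x$ contains some $x_i$, and so $x\in K_r$. Each component of $T-K_r$ has vertex set $T_x$ for some $x\notin K_r$, and hence has at most $\eps n$ vertices.
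\end{proof}

\subsection{Median orders}

A \emph{median order} of a tournament is an ordering $v_1,\dots,v_N$ of its vertices with as many edges as possible directed forwards. It has the following property for all $i<j$, since otherwise we would gain by moving $v_i$ to just after $v_j$, or $v_j$ to just before $v_i$.
\begin{itemize}
\item[(M)] At least half of $v_{i+1},\dots,v_j$ are outneighbours of $v_i$, and at least half of $v_i,\dots,v_{j-1}$ are inneighbours of $v_j$.
\end{itemize}

\begin{lemma}\label{median}
Let $T$ be a directed tree on $n$ vertices.
\begin{itemize}
\item[(i)] We have $f(T)\le4n$.
\item[(ii)] If $T$ is an inbranching and $v_1,\dots,v_N$ is a median order of a tournament with $N\ge2n-1$, then $T$ can be embedded in $\{v_1,\dots,v_{2n-1}\}$ with its root at $v_{2n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
In both parts we build up $T$ by adding one leaf at a time.

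(i) Take a median order $v_1,\dots,v_{4n}$ of a tournament, and let $I_k$ consist of the middle $4k$ vertices. We embed the first $k$ vertices of $T$ in $I_k$ so that every initial segment and every final segment of $I_k$ is at most half occupied. For $k=1$, use the second vertex of $I_1$. Suppose that this has been done for some $k<n$, and let $v_j$ be the last vertex of $I_k$. By symmetry we may assume that the next vertex of $T$ is an outneighbour of the vertex embedded at $v_i$. At most $(j-i)/2$ of $v_{i+1},\dots,v_{j+1}$ are occupied, so by (M) one of them is an unoccupied outneighbour of $v_i$. Embed the next vertex there. The first and last vertices of $I_{k+1}$ are unoccupied. Any initial or final segment of $I_{k+1}$ of length at least two has at least two vertices outside $I_k$, and only one vertex has been newly occupied. So the required property holds for $k+1$.

(ii) Embed the root at $v_{2n-1}$. If the parent of the next vertex is embedded at $v_j$, use the last unoccupied inneighbour $v_i$ of $v_j$ with $i<j$. After this step all inneighbours of $v_j$ among $v_i,\dots,v_{j-1}$ are occupied. So (M) and induction show that, for every occupied $v_i$, at least half of $v_i,\dots,v_{2n-2}$ are occupied. If at some step $v_j$ had no unoccupied inneighbour before it, then in the same way at least half of $v_1,\dots,v_{2n-2}$ would be occupied. Counting the root, all $n$ vertices would already be embedded.
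\end{proof}

We shall use three estimates for the excess of a directed tree $C$. We always have $\ex(C)\le3|C|$, by Lemma~\ref{median}(i). If $C$ is a path then $\ex(C)\le1$, by Theorem~\ref{paths}. If $|C|\le2$ then clearly $\ex(C)=0$.

\subsection{Embedding components one at a time}

The following is a variant of~\cite[Lemma~2.6]{KMO2}.

\begin{lemma}\label{onebyone}
Let $K$ be a subtree of a directed tree $T$, and let $C_1,\dots,C_r$ be the components of $T-K$. Suppose that $K$ is embedded in a tournament $G$, and let $w_i$ be the image of the vertex of $K$ to which $C_i$ is joined. Suppose that each $w_i$ has at least
$$|C_1|+\dots+|C_i|+\ex(C_i)$$
unoccupied outneighbours if $C_i$ is an outcomponent, and at least this many unoccupied inneighbours if $C_i$ is an incomponent. Then the embedding extends to an embedding of $T$ in $G$.
\end{lemma}

\begin{proof}
Embed $C_1,\dots,C_r$ in this order. When we reach $C_i$, at least $|C_i|+\ex(C_i)=f(C_i)$ of the relevant neighbours of $w_i$ are still unoccupied, and these contain a copy of $C_i$.
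\end{proof}

In particular, $4|T-K|$ unoccupied neighbours of the relevant kind are always enough.

\section{Passing from a subtree to the whole tree}\label{sec:extension}

In this section we prove Theorem~\ref{extension}. We begin with a fractional version of the set $Y$ described in the outline. For a function $q$ on the vertices and a set $A$ of vertices, let $q(A):=\sum_{v\in A}q(v)$.

\begin{lemma}\label{weights}
Let $G$ be a tournament and let $0<t\le|G|$. Then there is a function $q\colon V(G)\to[0,1]$ with $q(V(G))=t$ such that $q(N^+(v))\ge(t-1)/2$ whenever $q(v)<1$.
\end{lemma}

\begin{proof}
Let $Q$ be the polytope of all functions $q\colon V(G)\to[0,1]$ with $q(V(G))=t$. For $p,q\in Q$ put
$$a_q(v):=q(N^+(v))-q(N^-(v))\qquad\text{and}\qquad g(p,q):=\sum_{v\in V(G)}p(v)a_q(v).$$
Then $g$ is bilinear. Also $g(q,q)=0$, because the two contributions of each edge cancel. So the minimax theorem~\cite{vN} gives
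$$\max_{q\in Q}\min_{p\in Q}g(p,q)=\min_{p\in Q}\max_{q\in Q}g(p,q)\ge0.$$
Fix $q\in Q$ such that $g(p,q)\ge0$ for all $p\in Q$. Since $g(q,q)=0$, some vertex $w$ has $q(w)>0$ and $a_q(w)\ge0$. Now suppose that $q(v)<1$. If $a_q(v)<0$, then moving a little weight from $w$ to $v$ would turn $q$ into some $p\in Q$ with $g(p,q)<0$. Hence $a_q(v)\ge0$, and so $q(N^+(v))\ge(t-q(v))/2\ge(t-1)/2$.
\end{proof}

To round this weighting we use Hoeffding's inequality~\cite{Hoe}: a sum of at most $N$ independent indicator variables differs from its mean by $\lambda$ or more with probability at most $2e^{-2\lambda^2/N}$.

\begin{lemma}\label{reserve}
Suppose that $1/n\ll\alpha$. Let $G$ be a tournament on at most $4n$ vertices and let $s\ge0$. Then there is a set $Y\subseteq V(G)$ with $|Y|\le2s+\alpha n$ such that every vertex outside $Y$ has at least $s$ outneighbours in $Y$.
\end{lemma}

\begin{proof}
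Let $t:=2s+\alpha n/2$. If $t>|G|$, take $Y:=V(G)$. Otherwise let $q$ be given by Lemma~\ref{weights}, and put each vertex $v$ into $Y$ independently with probability $q(v)$. Since $2(4n+1)e^{-\alpha^2n/50}<1$, with positive probability $|Y|$ and all the numbers $|N^+(v)\cap Y|$ are within $\alpha n/5$ of their means. Fix such an outcome. Then $|Y|\le t+\alpha n/5\le 2s+\alpha n$. Any $v\notin Y$ has $q(v)<1$, and so $|N^+(v)\cap Y|\ge(t-1)/2-\alpha n/5\ge s$.
\end{proof}

\begin{lemma}\label{peel}
Suppose that $1/n\ll\alpha$ and $d\ge0$. Let $T$ be a directed tree on at most $n$ vertices and let $K$ be a subtree of $T$. Suppose that the components of $T-K$ are all outcomponents or all incomponents, and that each has excess at most $d$. Then
$$f(T)\le f(K)+2|T-K|+2d+\alpha n.$$
\end{lemma}

\begin{proof}
By symmetry we may assume that they are outcomponents. Let $G$ be a tournament on $f(T)-1<4n$ vertices which does not contain $T$. Apply Lemma~\ref{reserve} with $s:=|T-K|+d$ to obtain a set $Y$. By Lemma~\ref{onebyone}, any copy of $K$ in $G-Y$ would extend to a copy of $T$. So $G-Y$ does not contain $K$, which gives $f(T)-1-|Y|\le f(K)-1$.
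\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
We may assume that $\alpha\le1$. Let $\eps:=\alpha/20$, and take $S=K_0\subseteq\dots\subseteq K_r$ as in Proposition~\ref{core}. Let $T^+$ consist of $K_r$ and its outcomponents. We apply Lemma~\ref{peel}, with $\eps^2$ in place of $\alpha$, to each consecutive pair in the chain
$$K_0\subseteq K_1\subseteq\dots\subseteq K_r\subseteq T^+\subseteq T.$$
Each of the first $r$ steps adds a single path, so there we may take $d=1$. The last two steps add only outcomponents and only incomponents respectively, each with at most $\eps n$ vertices, so there we may take $d=3\eps n$. Summing, and using $r\le1/\eps$, we obtain
$$f(T)-f(S)-2(n-|S|)\le r(2+\eps^2n)+2(6\eps n+\eps^2n)\le2/\eps+15\eps n\le\alpha n.\qedhere$$
\end{proof}

\section{Embedding trees with room to spare}\label{sec:saving}

A tree on $m$ vertices can be embedded greedily in any tournament $H$ with $\delta^0(H)\ge m-1$. We first show that, if $H$ is almost regular and the tree is far from being a star, then a somewhat smaller degree suffices. The idea is to postpone a few outcomponents of one vertex, and to make room for them by placing other parts of the tree among the inneighbours of its image.

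\begin{lemma}\label{regular}
Let $k$ and $m$ be positive integers with $m\ge125k$. Let $S$ be a directed tree on $m$ vertices whose in- and outdegrees are all at most $4m/5$. Then every tournament $H$ with $|H|\le2m$ and $\delta^0(H)\ge m-k$ contains $S$.
\end{lemma}

\begin{proof}
Root $S$ arbitrarily. Among the vertices with at least $2k$ proper descendants, let $p$ be one furthest from the root. Then the subtree below any child of $p$, including that child, has at most $2k$ vertices. By symmetry we may assume that those of these subtrees which are outcomponents of $p$ have at least $k$ vertices in total. Take a minimal family of these outcomponents with at least $k$ vertices in total, and let $F$ be its union. Then $k\le|F|\le2k$.

At least $m/5-2k-1\ge7k$ vertices of $S-F$ lie outside $\{p\}\cup N^+(p)$. Let $D$ consist of $7k$ of these, chosen as close to $p$ as possible. Let $Z$ be the set of outneighbours of $p$ which have a neighbour in $D$. Then $|Z|\le7k$, and $\{p\}\cup Z\cup D$ induces a subtree of $S-F$.

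Since $|H|\le2m$, some vertex $v\in H$ has $d^+(v)\le m-1$. Call a vertex of $N^+(v)$ \emph{good} if it has at least $29k$ inneighbours and at least $29k$ outneighbours in $N^+(v)$. In any tournament at most $58k$ vertices have outdegree below $29k$, as we see by averaging over the subtournament which they induce. The same holds for indegrees. So there are at least $m-k-116k\ge7k$ good vertices. A good vertex has at most $m-29k-1$ inneighbours and at most $m-29k-1$ outneighbours in $\{v\}\cup N^+(v)$. Hence it has at least $28k$ of each in $N^-(v)$.

Embed $p$ at $v$, and embed $Z$ at good vertices. Each component of $S[D]$ is joined either to a vertex of $Z$, or to $p$ by an edge directed towards $p$. As $|N^-(v)|\ge28k=4|D|$, we can embed all of $D$ in $N^-(v)$ by Lemma~\ref{onebyone}, applied to the subtournament formed by $N^-(v)$ and the occupied vertices. Next, since $|S-F|\le m-k\le\delta^0(H)$, we can extend this greedily, one vertex at a time, to an embedding of $S-F$. The number of unoccupied outneighbours of $v$ is now at least
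$$(m-k)-(|S-F|-|D|)=|F|+6k\ge4|F|.$$
So Lemma~\ref{onebyone} allows us to embed $F$ as well.
\end{proof}

For the rest of the paper we fix $\delta:=10^{-6}$. A tournament which is far from regular has many vertices of large outdegree, and these can host a small core with no incomponents. This gives the next lemma.

\begin{lemma}\label{saving}
Let $m$ be sufficiently large, and let $S$ be a directed tree on $m$ vertices with a subtree $K$ such that
\begin{itemize}
\item[(i)] all in- and outdegrees in $S$ are at most $4m/5$,
\item[(ii)] $|K|\le\delta m/4$ and $K$ has no incomponents, and
\item[(iii)] each outcomponent of $K$ has at most $(\ell+\delta m)/3$ vertices, where $\ell$ is the number of outcomponents which consist of a single vertex.
\end{itemize}
Then $f(S)\le\lceil(2-\delta)m\rceil$.
\end{lemma}

\begin{proof}
Let $G$ be a tournament on $\lceil(2-\delta)m\rceil\le2m$ vertices, and let
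$$X:=\{v: d^+(v)\ge(1+\delta)m\}\qquad\text{and}\qquad W:=\{v:d^+(v)<(1-\sqrt\delta)m\}.$$

Suppose first that $|X|\ge\delta m$. By (ii) and Lemma~\ref{median}(i) we can embed $K$ in $G[X]$. Each occupied vertex then has at least $|S-K|+\delta m$ unoccupied outneighbours. List the outcomponents of $K$ with the single vertices last; these have excess $0$. The others have $|S-K|-\ell$ vertices in total, and by (iii) each has excess at most $\ell+\delta m$. So $G$ contains $S$ by Lemma~\ref{onebyone}.

Now suppose that $|X|<\delta m$. The average outdegree in $G$ is at least $(1-\delta)m$, so
$$-4\delta m^2\le\sum_{v\in V(G)}\bigl(d^+(v)-(1+\delta)m\bigr)\le|X|m-|W|\sqrt\delta m.$$
Hence $|W|\le5\sqrt\delta m$, and so $|X\cup W|\le6\sqrt\delta m$. In $G$, every vertex outside $X\cup W$ has outdegree at least $(1-\sqrt\delta)m$ and indegree at least $|G|-1-(1+\delta)m\ge(1-\sqrt\delta)m$. Thus $H:=G-(X\cup W)$ satisfies
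$$\delta^0(H)\ge(1-7\sqrt\delta)m\ge m-\lfloor m/125\rfloor.$$
By (i) and Lemma~\ref{regular}, $H$ contains $S$.
\end{proof}

\section{Embedding trees with a vertex of large outdegree}\label{sec:exact}

For a vertex $h$ of a directed tree $T$, let $B(h)$ be the subtree formed by $h$ and all vertices from which there is a directed path to $h$. Then $B(h)$ is an inbranching with root $h$, and it has no incomponents. Moreover, each outcomponent of $h$ is also an outcomponent of $B(h)$. The following lemma is the only place where we need all $2n-2$ vertices of the tournament.

\begin{lemma}\label{exact}
Let $T$ be a directed tree on $n$ vertices, and let $h$ be a vertex of $T$ with $d^+(h)\ge2n/5$. Suppose that each component of $T-B(h)$ has at most $n/30$ vertices. Then $f(T)\le2n-2$.
\end{lemma}

\begin{proof}
Let $b:=|B(h)|$, so $b\le n-1$. Let $L$ be the union of those outcomponents of $h$ which have at most two vertices. At least $2n/5-|L|$ outneighbours of $h$ lie outside $L$, each in its own outcomponent with at least three vertices. So $n-b\ge|L|+3(2n/5-|L|)$, that is,
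\begin{equation}\label{eq:L}
|L|\ge b/2+n/10.
\end{equation}

Let $v_1,\dots,v_{2n-2}$ be a median order of a tournament $G$. By Lemma~\ref{median}(ii) we can embed $B(h)$ in $\{v_1,\dots,v_{2b-1}\}$ with $h$ at $v_{2b-1}$. Consider an occupied vertex $v_{2b-1-j}$. By (M), at least $n-b+(j-1)/2$ of the vertices after it are its outneighbours. At most $\min\{j,b-1\}\le(j+b-1)/2$ of these are occupied. So by~(\ref{eq:L}) its number of unoccupied outneighbours is at least
$$n-3b/2\ge(n-b-|L|)+n/10.$$
For the image of $h$ we have $j=0$, so it has at least $\lceil n-b-1/2\rceil=n-b$ unoccupied outneighbours.

List the components of $T-B(h)$ with those in $L$ last. The components outside $L$ have $n-b-|L|$ vertices in total, and each has excess at most $n/10$. The components in $L$ are joined to $h$ and have excess $0$. So $G$ contains $T$ by Lemma~\ref{onebyone}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

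Let $\beta:=\delta^2/100$, let $n$ be sufficiently large, and let $T$ be a directed tree on $n$ vertices. We must show that $f(T)\le2n-2$. Suppose that $T$ has a subtree $S$ with
\begin{equation}\label{eq:goal}
f(S)\le2|S|-\beta n+1.
\end{equation}
Then Theorem~\ref{extension}, with $\alpha:=\beta/2$, gives $f(T)\le2n-\beta n/2+1\le2n-2$, as required.

By Theorem~\ref{paths}, any path with at least $\beta n$ vertices satisfies~(\ref{eq:goal}). So we may assume that every path in $T$ has fewer than $\beta n$ vertices. Since $\beta\le\delta/10$, inequality~(\ref{eq:goal}) also holds for any subtree $S$ on $m\ge n/10$ vertices which satisfies the conditions of Lemma~\ref{saving}. So it is enough to find such a subtree.

\medskip\noindent{\bf Case 1:} \emph{All in- and outdegrees in $T$ are less than $2n/5$.}

Apply Proposition~\ref{core} to a one-vertex subtree, with $\eps:=\delta/6$, and let $K:=K_r$. Then $|K|\le1+\beta n/\eps\le\delta n/8$, and each component of $T-K$ has at most $\delta n/6$ vertices. By symmetry we may assume that the outcomponents of $K$ contain at least as many vertices as its incomponents. Let $S$ consist of $K$ and its outcomponents, so $m:=|S|\ge n/2$. Then all in- and outdegrees in $S$ are at most $4m/5$, we have $|K|\le\delta m/4$, and each outcomponent of $K$ has at most $\delta m/3$ vertices. So $S$ and $K$ satisfy the conditions of Lemma~\ref{saving}.

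\medskip\noindent{\bf Case 2:} \emph{Some vertex $h$ of $T$ has in- or outdegree at least $2n/5$.}

By symmetry we may assume that $d^+(h)\ge2n/5$. By Lemma~\ref{exact} we may also assume that some outcomponent $C$ of $B(h)$ has at least $c:=\lceil n/30\rceil$ vertices. Let $x\to y$ be the edge from $B(h)$ to $C$. Let $K$ be the path from $x$ to $h$, which lies in $B(h)$, and let $C'$ be a subtree of $C$ on $c$ vertices which contains $y$. At most one outneighbour of $h$ lies in $C$, and none lies in $K$. So we can choose $3c$ outneighbours of $h$ outside $C\cup K$. Let $S$ be the subtree formed by these vertices together with $K$ and $C'$, so $m:=|S|=|K|+4c\ge n/10$.

All in- and outdegrees in $S$ are at most $3c+1\le4m/5$, and $|K|<\beta n\le\delta m/4$. In $S$, the subtree $K$ has no incomponents, and its outcomponents are $3c$ single vertices and the tree $C'$ on $c$ vertices. So $S$ and $K$ again satisfy the conditions of Lemma~\ref{saving}. This completes the proof of Theorem~\ref{main}.\qed

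\end{document}
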